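\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\av}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Instability of the trapped standing waves \\ in the cubic nonlinear Schr\"odinger equation \\ on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The focusing cubic nonlinear Schr\"odinger (NLS) equation on the tadpole graph has a sequence of
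branches of standing waves that are trapped in the ring and vanish on the tail. Computations of Noja,
Pelinovsky and Shaikhova suggested that these degenerate branches regain spectral stability at large
negative frequencies. We prove that, apart from countably many frequencies, none of them is orbitally
stable there.

Every branch except the first is spectrally unstable at all negative frequencies. The first branch does
become spectrally stable, but it is destroyed by radiation from an internal mode of negative energy.
This mode resonates with the continuous spectrum only at an exponentially large order, and the
linearized operator has infinitely many embedded eigenvalues. No Fermi golden rule is assumed. We prove
that radiation is emitted by continuing the radiation coefficients analytically to a limit in which they
solve an explicit system of two differential equations.
\end{abstract}

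\section{Introduction}

A standing wave may have no growing linear modes and still be a saddle point of the energy at fixed mass.
If the wave is in contact with an unbounded reservoir, one expects that radiation slowly carries it away
from the saddle. The coefficient that measures this radiation, known as the nonlinear Fermi golden rule,
can rarely be computed. In this work we establish the instability for the model case of a ring in contact
with a half-line.

The {\em tadpole graph} consists of the ring $[-L,L]$ and the tail $[L,\infty)$. A function $\Psi=(u,v)$
on the graph belongs to $H^1$ if both components are in $H^1$ and $u(L)=u(-L)=v(L)$. The Laplacian
$\Delta$ is defined by adding the Kirchhoff condition $u'(L)-u'(-L)=v'(L)$. The equation
\begin{equation}\label{nls}
i\Psi_t+\Delta\Psi+2|\Psi|^2\Psi=0
\end{equation}
is globally well posed in $H^1$ and conserves mass and energy; see \cite{KNP,NPS}. (Time is reversed
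in \cite{NPS}.) A standing wave $e^{-i\omega t}\Phi$ is {\em orbitally stable} if solutions that start
sufficiently close in $H^1$ to the circle $\{e^{i\vartheta}\Phi\}$ remain arbitrarily close to it.

Up to a constant phase, the standing waves with $v=0$ are the odd cnoidal waves of minimal period $2L/n$,
$n\in\mathbb N$. They form the {\em degenerate branches}, and the $n$-th branch exists for
$\omega<\pi^2n^2/L^2$. The real standing waves of \eqref{nls} were classified in \cite{CFN}, and their
stability near $\omega=0$ was analyzed in \cite{NPS}. For the degenerate branches the eigenvalue count of
\cite{NPS} gives no conclusion. The computations made there for $n=1,2$ show complex unstable eigenvalues
for small $\omega<0$ and indicate that they disappear for large negative $\omega$. Later work on the
tadpole graph has mostly concerned positive waves, see \cite{AST,ACT,NP} and the review \cite{KNP}.

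Instability of spectrally stable waves through modes of negative energy was studied in Euclidean space by
Cuccagna \cite{C}, by Cuccagna and Maeda \cite{CM1}, and by Kevrekidis, Pelinovsky and Saxena \cite{KPS}.
These results depend on the nonvanishing of a Fermi golden rule coefficient, and the proofs in
\cite{C,CM1} use dispersion outside finitely many modes. Both points are serious obstacles here. The
negative mode of the first branch has a frequency of order $|\omega|e^{-L\sqrt{|\omega|}/2}$, so that only
its harmonics of order $e^{L\sqrt{|\omega|}/2}$ can radiate. Moreover, odd solutions never leave the ring,
and they produce infinitely many embedded eigenvalues.

Our main result is that {\em for all sufficiently large negative $\omega$ outside a countable set, every
standing wave of \eqref{nls} with vanishing tail is orbitally unstable, although the first one is
spectrally stable}. For $n\geq2$ the instability is linear and holds for every $\omega<0$
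(Theorem \ref{thm-higher}). For $n=1$ we prove the spectral stability observed in \cite{NPS}
(Theorem \ref{thm-spectral}). We then show that no solution with the same mass and lower energy stays in a
certain fixed neighborhood of the wave (Theorem \ref{thm-main}).

The last theorem rests on two arguments. First, we continue the radiation coefficient of each fixed order
in $\omega$, through the thresholds of the continuous spectrum, to $\omega=-\infty$. There it becomes a
Taylor coefficient of a series which, for algebraic reasons, is not a polynomial. Second, we sort the time
frequencies of a solution modulo $\pi^2/L^2$. On the resulting circle the embedded eigenvalues have
countable closure, and so they can be separated from the radiating harmonic in the energy space.

Section 2 solves the linearized equations explicitly, and Section 3 treats the branches with $n\geq2$.
Section 4 locates the eigenvalues of the first branch. Section 5 shows that its negative mode cannot be
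continued to a localized periodic solution, even formally. Sections 6 and 7 prove spectral stability and
orbital instability of this branch.

The following conventions are used:
\begin{itemize}
\item $y\geq0$ is the distance to the ring, and primes denote spatial derivatives;
\item a function on the graph is {\em even} if its ring component is even, and {\em odd} if its ring
component is odd and its tail component is zero;
\item $\cH_c$ is the space of $\CO^2$-valued functions with the norm $\|e^{cy}\bb f\|_{H^1}$;
\item $\sigma={\rm diag}(1,-1)$, $\langle t\rangle=(1+t^2)^{1/2}$, and $A\lesssim B$ means $A\leq CB$.
\end{itemize}

\section{Standing waves and linearized equations}

Let $\omega<0$ and $\ell=L\sqrt{|\omega|}/n$. By scaling we take $\omega=-1$, and the ring becomes
$[-n\ell,n\ell]$. On the ring the wave is given by
$$
\Phi''-\Phi+2\Phi^3=0,\qquad \Phi(0)=0,\quad \Phi'(0)=\sqrt E>0 .
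$$
It is positive on $(0,\ell)$ and satisfies $\Phi(x+\ell)=-\Phi(x)$ and $\Phi'^2=E+\Phi^2-\Phi^4$. Put
$\beta=\sqrt{1+4E}$ and $m=(1+\beta)/(2\beta)\in(\frac12,1)$. Then
$\Phi=\sqrt{m\beta}\,{\rm cn}(\sqrt\beta(x-\ell/2)\,|\,m)$, and in terms of complete elliptic integrals
\begin{equation}\label{ellM}
\ell=\frac{2\mathsf K(m)}{\sqrt\beta},\qquad
M:=\int_0^\ell\Phi^2dx=2\sqrt\beta\,\big(\mathsf E(m)-(1-m)\mathsf K(m)\big).
\end{equation}
The map $E\mapsto\ell$ is a decreasing analytic diffeomorphism of $(0,\infty)$. As $E\to0$, also in the
sector $|\arg E|<1$, we have $\ell=\log(16/E)+\cO(E\log E)$ and $M=2+\cO(E\log E)$.

For $\Psi=e^{it}(\Phi+h)$ and $\bb h=(h,\bar h)$, the linearized equation is $i\bb h_t=\cL\bb h$, where
$$
\cL=\sigma H,\qquad
H=\begin{pmatrix}-\Delta+1-4\Phi^2&-2\Phi^2\\-2\Phi^2&-\Delta+1-4\Phi^2\end{pmatrix}.
$$
The essential spectrum of $\cL$ is $\RE\setminus(-1,1)$, and the wave is {\em spectrally stable} if the
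whole spectrum is real. With $p=U+W$ and $r=U-W$, the equation $\cL(U,W)=\lambda(U,W)$ reads
\begin{equation}\label{pr}
L_+p=\lambda r,\quad L_-r=\lambda p,\qquad L_+=-\Delta+1-6\Phi^2,\quad L_-=-\Delta+1-2\Phi^2 .
\end{equation}
The next lemma is a form of the squared-eigenfunction connection used in \cite{DS,DU}. In it, $\Phi$ is
extended periodically to $\RE$.

\begin{lemma}\label{lem-lax}
Let $a=k^2+1$ and $\lambda^2=a^2+4E$. The solution of \eqref{pr} with $(p,r)(0)=(a,\lambda)$ and
$(p',r')(0)=ik(\lambda,a)$ satisfies $(p,r)(x+\ell)=e^{i\theta}(p,r)(x)$, where
\begin{equation}\label{dtheta}
d\theta=\frac{\ell a-2M}{\lambda}\,dk .
\end{equation}
We have $e^{i\theta}=1$ if $k=0$, $e^{i\theta}=-1$ if $\lambda=0$, and $\theta=k\ell+\cO(1/k)$ modulo
$2\pi$ as $k,\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Put $\alpha=a-2\Phi^2$ and
$$
P=\begin{pmatrix}0&ik&-2\Phi\\ik&0&0\\2\Phi&0&0\end{pmatrix},\qquad
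T=\begin{pmatrix}0&\alpha&2ik\Phi\\\alpha&0&2\Phi'\\-2ik\Phi&2\Phi'&0\end{pmatrix}.
$$
Direct computation gives $T'=[P,T]$, and $T$ has the eigenvalues $0,\pm\lambda$. Let $\bb v=(p,r,q)$ solve
$\bb v'=P\bb v$ with $\bb v(0)=(a,\lambda,2\sqrt E)$. Then $T\bb v=\lambda\bb v$ at $x=0$, hence
everywhere. Differentiating gives $L_+p=\alpha p+2\Phi'q=\lambda r$ and
$L_-r=\alpha r+2ik\Phi q=\lambda p$.

The shift by $\ell$ combined with $q\mapsto-q$ preserves both equations for $\bb v$. Since
$\ker(T(0)-\lambda)$ is one-dimensional, this map multiplies $\bb v$ by a number $e^{i\theta}$. For
$\lambda\neq0$ the eigenprojection of $T$ is $T(T+\lambda)/(2\lambda^2)$, and first-order perturbation
theory gives
$$
i\frac{d\theta}{dk}=\int_0^\ell{\rm tr}\Big(\frac{T(T+\lambda)}{2\lambda^2}\,\partial_kP\Big)dx
=\frac i\lambda\int_0^\ell\alpha\,dx .
$$
If $k=0$, then $r$ is a nonzero constant. If $\lambda=0$, then $\bb v$ is proportional to
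$(-2\Phi',-2ik\Phi,\alpha)$. For large $k$, the relation $T\bb v=\lambda\bb v$ gives $q/(p+r)=\cO(1/k)$,
and the last claim follows from $(p+r)'=ik(p+r)-2\Phi q$.
\end{proof}

Taking even and odd parts in $x$, we obtain solutions with the following values of $(p,r;p',r')$:
\begin{align}
&(a,\lambda;0,0)\ \text{at }0, &&\big(\cos\theta\,(a,\lambda);\,-k\sin\theta\,(\lambda,a)\big)\ \text{at }\ell,
\label{even}\\
&(0,0;\lambda,a)\ \text{at }0, &&(p,r)=k^{-1}\sin(n\theta)\,(a,\lambda)\ \text{at }n\ell.\label{odd}
\end{align}
We fix $\theta(0)=0$ and $\lambda(0)=\beta$, and continue $\theta$ along the two axes. We also continue it
along the arc $\Gamma$ given by $k=i\sqrt{1-it}$, $0\leq t<2\sqrt E$, on which $a=it$. This arc joins $k=i$
to the only zero $k_*$ of $\lambda$ in the first quadrant. On the imaginary axis,
$\theta(i\kappa)=i\chi(\kappa)$ with $\chi$ real.

\begin{lemma}\label{lem-theta}
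{\rm (a)} We have $\theta(k_*)=-\pi$. If $a=2\sqrt E\sinh w$, $\lambda=2\sqrt E\cosh w$ and
$k=i\sqrt{1-a}$, then $\theta\to2iw$ locally uniformly in $w\in\CO$ as $E\to0$, $|\arg E|<1$.

{\rm (b)} We have $\Im\theta<0$ on $\Gamma$ and $\chi<0$ on $[1,\infty)$. If $\kappa>0$ and
$\chi(\kappa)>0$, then $\chi>0$ on $(0,\kappa]$.

{\rm (c)} We have $\theta(k)\geq-\pi/3$ for $k\geq0$.
\end{lemma}

\begin{proof}
(a) By \eqref{dtheta}, $d\theta/dw=i(M-\ell a/2)/\sqrt{1-a}\to2i$. For real $E$, the value at $w=0$ is
imaginary, and the value $\theta(k_*)$ at $w=i\pi/2$ is an odd multiple of $\pi$. It is therefore $-\pi$ for
small $E$, and for all $E$ by continuity. Integration from $w=i\pi/2$ gives the limit.

(b) Write $\sqrt{1+it}=u+iv$, so that $t=2uv$ and $u$ increases from $1$. Along $\Gamma$, the derivative
$d\Im\theta/dt$ has the sign of
$$
\Im[(i\ell t-2M)(u+iv)]=2v(\ell u^2-M),
$$
and $\Im\theta=0$ at $k_*$. This proves $\Im\theta<0$ if $\ell\geq M$. Next, $d\chi/d\kappa$ has the sign of
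$\ell(1-\kappa^2)-2M$. If $\ell<M$, then $\Im\theta$ starts from $\chi(1)<0$, decreases, and then increases
to $0$, so it is again negative. The claims on $\chi$ follow from $\chi(0)=0$, $\chi(1)<0$ and the sign of
$d\chi/d\kappa$.

(c) There is nothing to prove unless $k_c^2:=2M/\ell-1>0$. The mean of ${\rm cn}^2$ is at most $1/2$, hence
$k_c^2\leq m\beta-1=(1-m)\beta$. Using $\lambda\geq\beta$ and $\mathsf K\leq\frac\pi2(1-m)^{-1/2}$, we get
$$
-\theta(k)\leq\frac{2\ell k_c^3}{3\beta}\leq\frac43\mathsf K\,(1-m)^{3/2}\leq\frac{2\pi}3(1-m)\leq\frac\pi3 .
\qedhere
$$
\end{proof}

\section{Instability of the branches with $n\geq2$}

The following theorem belongs to the theory of subharmonic instability of cnoidal waves developed in
\cite{DS,DU}. We give a direct proof, because we need an eigenfunction that vanishes at the vertex and we
need it for every $\omega<0$.

\begin{theorem}\label{thm-higher}
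For every $n\geq2$ and every $\omega<0$, the operator $\cL$ has a nonreal eigenvalue with an odd
eigenfunction, and the standing wave is orbitally unstable.
\end{theorem}

\begin{proof}
Near $k_*$, the function $\theta+\pi$ is odd in the local coordinate $\lambda$. Hence
$F=(\theta+\pi)^2-\pi^2/n^2$ is holomorphic in the closed first quadrant, and $F\sim\ell^2k^2$ at infinity.
By Lemma \ref{lem-theta}(c), $F>0$ on the positive real axis. On the imaginary axis,
$$
F=\pi^2(1-n^{-2})-\chi^2+2\pi i\chi
$$
avoids $(-\infty,0]$, and its argument tends to $-\pi$ because $\chi\to-\infty$. Along the boundary of a
large quarter disk, the argument of $F$ therefore gains $0$, $\pi$ and $\pi$ on the three pieces. So $F$ has
a zero $k\neq k_*$ in the open quadrant.

At this point $\theta$ is real and $\sin n\theta=0$, so \eqref{odd} gives an odd eigenfunction. Since
$\Im a>0$, the eigenvalue $\lambda$ can be real only if $k\in\Gamma$, which Lemma \ref{lem-theta}(b)
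excludes.

Finally, write $\Psi=e^{i\vartheta}(\Phi+h)$ with $\langle\Im h,\Phi\rangle=0$. The time-one map for $h$ is
smooth near $0$ in $H^1$, and its differential has an eigenvalue of modulus greater than one. The fixed
point $0$ is then unstable by \cite[Theorem 5.1.5]{H}.
\end{proof}

\begin{remark}
Thus the complete stabilization reported numerically for $n=2$ in \cite{NPS} does not occur for the
differential equation.
\end{remark}

\section{Eigenvalues of the first branch}

From now on $n=1$. The spectrum is symmetric under $\lambda\mapsto-\lambda$, so let $\lambda\geq0$. Odd
eigenfunctions solve the Dirichlet problem on $[0,\ell]$. For even functions, elimination of the tail gives
\begin{equation}\label{bc}
U'(0)=W'(0)=0,\qquad (2U'+\kappa_+U)(\ell)=(2W'+\kappa_-W)(\ell)=0,\qquad\kappa_\pm=\sqrt{1\mp\lambda}.
\end{equation}
For $\lambda>1$ we take $\kappa_+=-i\sqrt{\lambda-1}$, which describes an outgoing wave. Let
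$D_{\rm o}(\lambda)$ and $D_{\rm e}(\lambda)$ be the $2\times2$ determinants obtained in the two cases by
shooting from $x=0$ with the standard basis of initial data.

\begin{proposition}\label{prop-spec}
There is $\ell_0$ such that the following holds for $\ell>\ell_0$. The only zeros of $D_{\rm e}$ on
$[0,\infty)$ are two simple zeros $\mu_1<\nu<1/2$. The positive zeros of $D_{\rm o}$ are a number $\mu_2$
and the numbers $\lambda_j=\lambda(k_j)$, where $k_j>0$ and $\theta(k_j)=\pi j$, $j\in\mathbb N$. All these
zeros are analytic in $\ell$, we have $d\nu/d\ell<0$, and
\begin{equation}\label{small}
E^{-1}(\nu^2,\mu_1^2,\mu_2^2)\to\big(\tfrac{10}3,\tfrac23,4\big)\quad\text{as }\ell\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
In this proof the indices $1,2$ refer to the two roots $a_1=a$, $a_2=-a$ of $a^2=\lambda^2-4E$. Put
$c_j=\cos\theta_j$ and $s_j=-2k_j\sin\theta_j$. At $x=\ell$ the solutions \eqref{even} have
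\begin{equation}\label{data}
2(U,W)=c_j(\lambda+a_j,\,a_j-\lambda),\qquad 4(U',W')=s_j(\lambda+a_j,\,\lambda-a_j).
\end{equation}
Up to nonzero numerical factors, we obtain $D_{\rm o}=\sin\theta_1\sin\theta_2/(k_1k_2)$ and
\begin{equation}\label{evans}
a\lambda D_{\rm e}=(\lambda+a)^2(\kappa_+c_1+s_1)(\kappa_-c_2-s_2)
-(\lambda-a)^2(\kappa_+c_2+s_2)(\kappa_-c_1-s_1).
\end{equation}

First let $b=\lambda/(2\sqrt E)=\cosh w$ lie in the disk $|b|\leq2$. By Lemma \ref{lem-theta}(a), the right
side of \eqref{evans} divided by $4E$ tends to
$$
e^{2w}(\cosh2w+2\sinh2w)^2-e^{-2w}(\cosh2w-2\sinh2w)^2=4\sinh w\cosh w\,(6b^2-1)(6b^2-5).
$$
So $D_{\rm e}$ and $D_{\rm o}$ tend to nonzero multiples of $(6b^2-1)(6b^2-5)$ and $b^2(b^2-1)$. The
function $D_{\rm o}$ is even and vanishes at $0$. Hurwitz's theorem now gives the simple zeros
\eqref{small}, which are real by symmetry, and no other positive zeros in the disk. The convergence is
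uniform in a sector of $E$, so Cauchy's estimate gives $d\nu/dE>0$.

Now let $b\geq\cosh1$ and $a>0$. By Lemma \ref{lem-theta}(b), $c_2>0>s_2$. If $a<1$, then also $c_1,s_1>0$,
because $\chi>0$ at $w=1$. On the real $k$-axis, $d\theta/dk>0$ since $\ell>2M$. This gives the remaining
zeros of $D_{\rm o}$.

If $\lambda\leq1$, then $a<1$, and the numbers $t_1=s_1/c_1$, $t_2=-s_2/c_2$ are positive. We have
$$
(\kappa_+-t_2)(\kappa_--t_1)\leq(\kappa_++t_1)(\kappa_-+t_2),
$$
and the right side is positive. Hence \eqref{evans} is positive.

If $\lambda>1$ and \eqref{bc} holds, conservation of the flux $\Im(\bar UU'+\bar WW')$ gives
$U(\ell)=U'(\ell)=0$. By \eqref{data}, $(W,2W')(\ell)$ is then a multiple of $(-c_2,s_2)$. As
$s_2-\kappa_-c_2<0$, this multiple is zero. All Cauchy data vanish at $\ell$, so $D_{\rm e}(\lambda)\neq0$.
\end{proof}

By Lemma \ref{lem-lax}, $\theta(k)=\ell k+2M/k+\cO(k^{-3})$ modulo $2\pi$. Therefore
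\begin{equation}\label{accum}
\lambda_j\to\lambda_\infty:=1-4M/\ell\quad\text{modulo }\Lambda:=\pi^2/\ell^2,\qquad j\to\infty .
\end{equation}

\begin{lemma}\label{lem-indep}
For all but countably many $\ell>\ell_0$, the numbers $1,\Lambda,\nu,\mu_1,\mu_2$ and $\lambda_j$,
$1\leq j\leq\infty$, are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
By analyticity it suffices to show that a finite rational relation
$$
e_0+e_1\Lambda+c_\infty\lambda_\infty+\sum_{j<\infty} c_j\lambda_j=d_0\nu+d_1\mu_1+d_2\mu_2
$$
that holds for all $\ell>\ell_0$ is trivial. By \eqref{dtheta}, $\lambda_j=1+\hat k_j^2+\cO(E\ell)$, where
$\ell\hat k_j-4\arctan\hat k_j=\pi j$. Put $\xi=1/(\ell-4)$. Then
$\hat k_j=\pi j\xi-4\xi(\hat k_j-\arctan\hat k_j)$, and so
$$
\hat k_j^2=(\pi j\xi)^2+\sum_{q\geq2}(\pi j\xi)^{2q}\big(b_q\xi+\cO(\xi^2)\big),\qquad
b_q=\frac{8(-1)^{q+1}}{2q-1},
$$
where the last bracket does not depend on $j$. Up to $\cO(E\ell)$, the left side of the relation is a
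convergent power series in $\xi$. This series is exponentially small, so it vanishes.

The coefficient of $\xi$ gives $c_\infty=0$. Since $\Lambda=\pi^2\xi^2/(1+4\xi)^2$, the coefficient of
$\xi^3$ gives $e_1=0$. The coefficients of $\xi^2,\xi^5,\xi^7,\dots$ give in turn $\sum c_jj^{2q}=0$ for
$q=1,2,3,\dots$. Thus all $c_j$ and $e_0$ vanish. Finally, \eqref{small} gives
$d_0\sqrt{10}+d_1\sqrt2+2d_2\sqrt3=0$, so $d_0=d_1=d_2=0$.
\end{proof}

\section{Formal periodic solutions}

Let $\bb u_1=(U_1,W_1)$ be a real eigenfunction of $\cL$ for the eigenvalue $\nu$. We replace
$e^{-it}\Psi$ and its conjugate by independent power series $U,W$ in a variable $z$ that stands for
$e^{-i\nu t}$. With $D=z\partial_z$, equation \eqref{nls} becomes
\begin{equation}\label{formal}
\nu DU+\Delta U-U+2U^2W=0,\qquad-\nu DW+\Delta W-W+2W^2U=0 .
\end{equation}
A {\em formal periodic solution} is a series $(U,W)=(\Phi,\Phi)+\sum_{j\geq1}z^j(U_j,W_j)$ that solves
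\eqref{formal}, with coefficients that decay exponentially, are even functions for odd $j$, and are odd
functions for even $j$. The next proposition takes the place of the Fermi golden rule.

\begin{proposition}\label{prop-formal}
If $\ell_0$ is large enough, there is no formal periodic solution for any $\ell>\ell_0$ outside a
countable set.
\end{proposition}

The limit $\ell\to\infty$ will be governed by the system
\begin{equation}\label{XY}
10D^2\log X=2X^2+XY-3X^{-2},\qquad 10D^2\log Y=2Y^2+XY-3Y^{-2}.
\end{equation}
At order $j$ the divisors are $j^2-1$ and $j^2-6/5$. So there is a unique formal solution with
$X=1+z+\cdots$ and $Y=1-z+\cdots$, and it satisfies $Y(z)=X(-z)$. Put $G=X-Y=\sum G_jz^j$.

\begin{lemma}\label{lem-poly}
Infinitely many coefficients $G_j$ are nonzero.
\end{lemma}

\begin{proof}
Suppose that $G=2z+\cdots$ is a polynomial. Put $P=DX/X$ and $R=DY/Y$. The energy integral of \eqref{XY} and
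two differentiations of $X-Y=G$ give
\begin{gather*}
5(P^2+R^2)=X^2+XY+Y^2+\tfrac32(X^{-2}+Y^{-2})-6,\\
XP-YR=DG,\qquad (XP^2-YR^2)+(X\,DP-Y\,DR)=D^2G .
\end{gather*}
If $X$ is transcendental over $\CO(z)$, the field $\CO(z,X,P)$ has a non-Archimedean absolute value that is
trivial on $\CO(z)$ and satisfies $|X|>1$. Let $\sim$ denote equality up to terms of smaller absolute value.
Then $Y\sim X$, and the first two identities give $R\sim P$ and $P^2\sim\frac3{10}X^2$. Eliminating $R$ by
the second identity and using \eqref{XY}, we find
$$
XP^2-YR^2\sim-GP^2\sim-\tfrac3{10}GX^2,\qquad X\,DP-Y\,DR\sim\tfrac7{10}GX^2 .
$$
The third identity gives $|D^2G|=|X|^2>1$, which is false.

Thus $X$ and $Y$ are algebraic, and we expand them in Puiseux series at $z=\infty$. There the left sides of
\eqref{XY} tend to zero. Since $G\to\infty$, one of $X,Y$ tends to infinity, say $X$. The first equation
gives $Y/X\to-2$, and then the second gives $X/Y\to-2$, a contradiction.
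\end{proof}

Fix an order $k$. If $\ell$ is large in terms of $k$, then by \eqref{small} the numbers $2\nu,\dots,k\nu$
are not in the spectrum of $\cL$. So $\bb u_1$ determines decaying coefficients $(U_j,W_j)$ for $j\leq k$.
We compute them by a reduction of the kind used for interacting solitons in \cite{KS}. Put
$\delta=2e^{-\ell/2}$, so that $\nu^2/\delta^2\to40/3$.

\begin{lemma}\label{lem-limit}
With a suitable normalization of $\bb u_1$, we have $U_j(\ell)=\frac23\delta\,(G_j+{\rm o}(1))$ for
$1\leq j\leq k$ as $\ell\to\infty$. Moreover, $\langle H\bb u_1,\bb u_1\rangle<0$ for large $\ell$.
\end{lemma}

\begin{proof}
We write $\tO(\delta^q)$ for a series whose coefficients, up to the order under consideration, are
$\cO(\delta^q\ell^C)$. By parity it suffices to work on the interval $I$ where $|\xi|\leq\ell/2$,
$\xi=x-\ell/2$. Let $Q={\rm sech}$ and decompose
$$
(U,W)=\bb S+\bb r,\qquad \bb S=\big(e^{\psi}Q(\xi-s),\,e^{-\psi}Q(\xi-s)\big).
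$$
Here $\psi,s$ are series without constant terms, chosen so that $\bb r_j$ is orthogonal in $L^2(I)$ to
$(Q,-Q)$ and $(Q',Q')$ for $j\geq1$. Gronwall's inequality gives
$|\Phi-Q|+|\Phi'-Q'|\lesssim Ee^{|\xi|}$, so $\bb r_0=\tO(\delta)$ in $H^2(I)$.

We show by induction that $\psi_j,s_j$ converge and that $\bb r_j=\tO(\delta)$ in $H^2(I)$. The unknowns of
order $j$ enter the equations of that order linearly. In the $j$-th step, therefore, we let all errors carry
the factor $1+|\psi_j|+|s_j|$ until it is shown to be bounded. For $j=1$ the problem is homogeneous and the
factor is $|\psi_1|+|s_1|$.

\medskip
{\bf Step 1: the remainder.} Write \eqref{formal} as $\mathcal E(U,W)=\nu\sigma D(U,W)$, where
$$
\mathcal E(U,W)=(-U''+U-2U^2W,\ -W''+W-2W^2U),\qquad\mathcal E(\bb S)=0 .
$$
For even $j$ the coefficients vanish at both ends of $I$. For odd $j$ they satisfy the Neumann condition at
the left end. Solving on the tail gives, at the right end, $2U_j'+(1+\cO(\delta))U_j=\tO(\delta^3)$, and the
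same holds for $W_j$.

The kernel of $\mathcal E'(Q,Q)$ on the line is spanned by $(Q,-Q)$ and $(Q',Q')$. The operator
$-\partial^2+1$ on a half-line is invertible with each of the limiting boundary conditions. By a partition
of unity, $\|\bb r_j\|_{H^2(I)}$ is bounded, uniformly in $\ell$, by
$\|\mathcal E'(Q,Q)\bb r_j\|_{L^2(I)}$ and the errors in these boundary conditions. Both are
$\tO(\delta)(1+\|\bb r_j\|_{H^2})$. Hence $\bb r_j=\tO(\delta)$, and
\begin{equation}\label{rem}
\mathcal E'(\bb S)\bb r=\nu\sigma D\bb S+\tO(\delta^2)=\nu(D\psi\,\bb S-Ds\,\sigma\bb S')+\tO(\delta^2).
\end{equation}

{\bf Step 2: boundary values.} In this proof put $X=e^{s+\psi}$ and $Y=e^{s-\psi}$. Pointwise,
$-\bb r''+\bb r=\tO(\delta)Q+\tO(\delta^2)$. Integration against $e^{\xi-\ell/2}$ gives
$\bb r-\bb r'=\tO(\delta^2)$ at the right end, so $U-U'=2\delta X+\tO(\delta^2)$ there. Let $R_\rho$
multiply the even coefficients of a series by $-1$ and the odd ones by $\rho$. The boundary conditions give
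\begin{equation}\label{ends}
U=\delta(R_{1/3}X+X)+\tO(\delta^2),\qquad U'=\delta(R_{1/3}X-X)+\tO(\delta^2)
\end{equation}
at the right end, and the same formulas hold for $W$ with $Y$. At the left end they hold for the outward
derivative, with $R_1$ in place of $R_{1/3}$ and $(1/Y,1/X)$ in place of $(X,Y)$.

\medskip
{\bf Step 3: balance of mass and momentum.} With $J=U'W-UW'$, system \eqref{formal} implies
\begin{equation}\label{laws}
\nu D(UW)=-J',\qquad \nu DJ=\big(2U'W'-2UW+2U^2W^2+\nu(W\,DU-U\,DW)\big)' .
\end{equation}
The operator $\mathcal E'(\bb S)$ is formally symmetric for the pairing
$(\bb f,\bb g)=\int_I(f_1g_2+f_2g_1)$. The function $\dot{\bb S}=\bb S+(\xi-s)\bb S'$ satisfies
$\mathcal E'(\bb S)\dot{\bb S}=-2\bb S$, $(\bb S,\dot{\bb S})=2+\tO(\delta^2)$ and
$(\sigma\bb S',\dot{\bb S})=0$. Pairing \eqref{rem} with $\dot{\bb S}$ gives
$(\bb r,\bb S)=-\nu D\psi+\tO(\delta^2)$. Also $\int_I\xi UW=2s+\tO(\delta)$, and we may multiply the first
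law in \eqref{laws} by $\xi$. We obtain
\begin{equation}\label{moments}
\int_IUW=2-\nu D\psi+\tO(\delta^2),\qquad\int_IJ=2\nu Ds+\tO(\delta^2).
\end{equation}
Define $\mathcal J_\rho(A,B)=2(BR_\rho A-AR_\rho B)$ and $\mathcal P_\rho(A,B)=-2(BR_\rho A+AR_\rho B)$.
Integrating \eqref{laws} over $I$ and using Step 2, we arrive at
\begin{equation}\label{reduced}
\begin{aligned}
(\nu/\delta)^2D^2\psi&=\mathcal J_{1/3}(X,Y)+\mathcal J_1(1/Y,1/X)+\tO(\delta),\\
(\nu/\delta)^2D^2s&=\mathcal P_{1/3}(X,Y)-\mathcal P_1(1/Y,1/X)+\tO(\delta).
\end{aligned}
\end{equation}

{\bf Step 4: the limit.} At order $j$, the linear part of the right side is
$(\frac{40}3\psi_j,\frac83s_j)$ for odd $j$ and $(0,16s_j)$ for even $j$. For $j=1$ we can therefore
normalize $\psi_1=1$, and then $s_1=\tO(\delta)$. For $j\geq2$ we have $\frac{40}3j^2>16$. So $\psi_j,s_j$
are bounded and converge to the coefficients of the unique solution of the limiting system. This completes
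the induction.

If $Y(z)=X(-z)$, then $R_{1/3}X=-(X+2Y)/3$ and $R_1(1/Y)=-1/X$. The limiting right sides of
\eqref{reduced} become
$$
\tfrac43(X^2-Y^2)+2(Y^{-2}-X^{-2}),\qquad\tfrac43(X^2+XY+Y^2)-2(X^{-2}+Y^{-2}).
$$
Their sum and difference give \eqref{XY}. By uniqueness, the limit is the solution of \eqref{XY}, and
\eqref{ends} gives the formula for $U_j(\ell)$.

Finally, $U_1+W_1=\tO(\delta)$ and $U_1-W_1=2Q+\tO(\delta)$ on $I$, and \eqref{moments} gives
$\int_IQ(U_1+W_1)=-\nu+\tO(\delta^2)$. On the tail $\bb u_1=\cO(\delta)$. Hence
$\langle H\bb u_1,\bb u_1\rangle=\nu\int(U_1^2-W_1^2)=-4\nu^2+\tO(\delta^3)<0$.
\end{proof}

We enlarge $\ell_0$ so that $U_1(\ell)\neq0$ and $\langle H\bb u_1,\bb u_1\rangle<0$ for all $\ell>\ell_0$.

\begin{proof}[Proof of Proposition \ref{prop-formal}]
Normalize $U_1(\ell)=1$ by rescaling $z$, and fix $k$ with $G_k\neq0$. We first define a solution up to
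order $k$ that need not decay. On the tail, for odd $j\leq k$, we take $W_j$ to be any decaying solution of
its equation, and
\begin{equation}\label{volterra}
U_j(y)=\alpha_je^{-\kappa_jy}-2\int_y^\infty\frac{\sinh\kappa_j(y'-y)}{\kappa_j}\,(U^2W)_j(y')\,dy',
\qquad\kappa_j^2=1-j\nu .
\end{equation}
Here $\kappa_j>0$ when $j\nu<1$. For complex $\ell$ near any real point there is $\eta>0$ such that
$-\eta\leq\Re\kappa_j\leq1$ and $\Re\sqrt{1+j\nu}>1+3\eta$. By induction,
$$
U_j=\cO(e^{\eta y}),\qquad W_j=\cO(e^{-(1+3\eta)y}),\qquad (U^2W)_j=\cO(e^{-(1+\eta)y}).
$$
So the integral converges and is holomorphic in the parameters. At each order $j\geq2$, matching with the
ring is a linear problem with determinant $D_{\rm e}(j\nu)$, taken with $\kappa_+=\kappa_j$, or
$D_{\rm o}(j\nu)$.

For large $\ell$ these determinants are nonzero, and we recover the coefficients of Lemma \ref{lem-limit}.
In the normalization of that lemma the integral in \eqref{volterra} is $\cO(\delta^3)$. Thus $\alpha_k\neq0$
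for large $\ell$.

Now decrease $\ell$ along the real axis, passing around each threshold $j\nu=1$ on a small half circle.
Each threshold is met at most once, since $\nu$ is monotone. The determinants and $\alpha_k$ continue
meromorphically along this path. So they are finite and nonzero for all $\ell>\ell_0$ outside a countable
set. Remove these sets and the thresholds for all $k$ with $G_k\neq0$.

For a remaining $\ell$, Lemma \ref{lem-poly} provides such a $k$ with $k\nu>1$. By induction on $j$, a formal
periodic solution has the form \eqref{volterra} and agrees with our solution up to order $k$. But
$\kappa_k$ is imaginary and $\alpha_k\neq0$, so $U_k$ does not decay.
\end{proof}

\section{Spectral stability of the first branch}

\begin{theorem}\label{thm-spectral}
The first degenerate branch is spectrally stable for every $\omega<-\ell_0^2/L^2$.
\end{theorem}

\begin{proof}
On $(0,\ell)$, the function $\Phi'$ solves $L_+\Phi'=0$ with Neumann conditions and has one zero. So the
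second Neumann eigenvalue of $L_+$ is $0$, and that of $L_-$ is positive.

Consider even functions. The tail adds a positive term to both quadratic forms, and this term is nonzero on
any extension of $\Phi'$ because $\Phi'(\ell)\neq0$. Hence $H$ has at most two nonpositive eigenvalues on
even functions. By Lemma \ref{lem-limit}, $H$ is negative on the span of the $H$-orthogonal eigenfunctions
$(U_1,W_1)$ and $(W_1,U_1)$ of $\cL$. It is therefore coercive in $H^1$ on the $H$-orthogonal complement,
which is invariant under $\cL$.

Consider odd functions, that is, Dirichlet conditions on $(0,\ell)$. Then $L_-\geq0$ with kernel spanned by
$\Phi$. The first eigenvalue of $L_+$ is negative, and the second is positive by comparison with the Neumann
problem. The function $\Xi=-\partial_\omega\Phi$, computed on a fixed ring, solves $L_+\Xi=-\Phi$. On a fixed
ring the mass is proportional to $\ell M$, whose derivative in $m$ is positive by \eqref{ellM}. So
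$\langle\Phi,\Xi\rangle>0$. It follows that $H$ is coercive on the invariant subspace where
$\langle U+W,\Phi\rangle=\langle U-W,\Xi\rangle=0$. This subspace complements the generalized kernel
${\rm span}\{(\Phi,-\Phi),(\Xi,\Xi)\}$.

On both coercive subspaces $\cL$ is self-adjoint for the inner product defined by $H$. Hence its spectrum is
real.
\end{proof}

Let $\zeta=\langle\sigma\bb h,\bb u_1\rangle/\langle\sigma\bb u_1,\bb u_1\rangle$ be the coordinate of
$\bb h=(h,\bar h)$ along $\bb u_1$. The proof also shows that
\begin{equation}\label{coercive}
\langle H\bb h,\bb h\rangle\geq C^{-1}\|h\|_{H^1}^2-C|\zeta|^2-C\langle\Re h,\Phi\rangle^2
\qquad\text{if }\langle\Im h,\Xi\rangle=0 .
\end{equation}

\section{Orbital instability of the first branch}

In the scaled variables, let $S(\Psi)=\int(|\Psi'|^2+|\Psi|^2-|\Psi|^4)$ be the conserved action.

\begin{theorem}\label{thm-main}
For all but countably many $\omega<-\ell_0^2/L^2$, the first degenerate branch is orbitally unstable.
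More precisely, for each such $\omega$ there are $\varepsilon_*,C_*>0$ such that every solution with
$\Psi(0)=\Psi_0\in H^1$ and
\begin{equation}\label{open}
S(\Psi_0)+C_*\big(\|\Psi_0\|_{L^2}^2-\|\Phi\|_{L^2}^2\big)^2<S(\Phi)
\end{equation}
satisfies $\limsup_{t\to\infty}\inf_\vartheta\|\Psi(t)-e^{i\vartheta}\Phi\|_{H^1}\geq\varepsilon_*$.
\end{theorem}

Fix $\ell$ outside the exceptional sets of Lemma \ref{lem-indep} and Proposition \ref{prop-formal}. Near the
orbit of $\Phi$, write $\Psi=e^{i\vartheta(t)}(\Phi+h)$ with $\langle\Im h,\Xi\rangle=0$. Then
$\dot\vartheta=1+\gamma(\bb h)$, where
$$
\gamma(\bb h)=\frac{\langle\Re h,\Phi\rangle+\langle\Re(2\Phi h^2+4\Phi|h|^2+2|h|^2h),\Xi\rangle}
{\langle\Phi+\Re h,\Xi\rangle},
$$
and \eqref{nls} takes the form
\begin{equation}\label{heq}
i\bb h_t=A\bb h+N(\bb h).
\end{equation}
The operator $A$ includes the linear part of $\gamma$. It vanishes on the generalized kernel of $\cL$ and
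equals $\cL$ on the invariant complement. The map $N$ extends holomorphically to a neighborhood of $0$ in
each $\cH_c$, $c\geq0$, and vanishes to second order. On the tail, its first component is
$\gamma h-2|h|^2h$. The theorem will follow from the next statement.

\begin{proposition}\label{prop-rigid}
For every $C_1$ there is $\varepsilon_0>0$ such that \eqref{heq} has no solution $\bb h=(h,\bar h)$ on
$\RE$ with $\|\bb h(t)\|_{H^1}\leq C_1|\zeta(t)|$ for all $t$ and
$0<\inf|\zeta|\leq\sup|\zeta|\leq\varepsilon_0$.
\end{proposition}

We begin with the linear tools. Let $\Pi$ be the sum of the projection onto odd functions and the spectral
projections for $\pm\nu,\pm\mu_1$. It maps $\cH_{-1/2}$ to $\cH_{1/2}$. By Section 6, the group $e^{-itA}$ is
bounded on its range.

For $\tau\geq0$, let $R(\tau)F$ be the even solution of $(\tau-\cL)\bb w=(1-\Pi)F$ that decays if $\tau<1$,
is bounded if $\tau=1$, and is outgoing if $\tau>1$. At $\nu$ and $\mu_1$ it is defined by continuity. For
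$\tau>1$ this solution is asymptotic to $\alpha(F)(e^{i\xi y},0)$, where $\xi=\sqrt{\tau-1}$. Fix a smooth
function $\eta$ with $0\leq\eta\leq1$, equal to $0$ for $y\leq1/3$ and to $1$ for $y\geq2/3$. Define
$$
K(\tau)F=\alpha(F)\,(\tau-\cL)(\eta e^{i\xi y},0),\qquad Z(\tau)=R(\tau)(1-K(\tau)),
$$
with $K(\tau)=0$ for $\tau\leq1$. For $\tau<0$ we define these operators through the symmetry
$(U,W)\mapsto(\bar W,\bar U)$, which anticommutes with $\cL$. Since $\alpha(K(\tau)F)=\alpha(F)$, the
function $Z(\tau)F$ contains no outgoing wave, and
\begin{equation}\label{param}
(\tau-A)Z(\tau)=(1-\Pi)(1-K(\tau)),\qquad\Pi Z(\tau)=0 .
\end{equation}
Thus $K(\tau)F$ is the obstruction to solving the linear equation with decay.

\begin{lemma}\label{lem-res}
Let $d>0$, let $\Omega=\{\tau\in\RE:\,||\tau|-1|\geq d\}$, and let $c>0$ be small in terms of $d$.

{\rm (a)} The operators $e^{3cy}Z(\tau)$, $e^{3cy}\tau Z(\tau)$ and $K(\tau)$ map $\cH_{3c}$ to $H^2$ (on
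each edge), $L^2$ and $L^2$ respectively. They and all their $\tau$-derivatives are bounded on $\Omega$.

{\rm (b)} Let $\tau\in\RE$, and let $\bb w$ be even and compactly supported. Suppose that
$(\tau-\cL)\bb w=(1-\Pi)\bb K+F$, where $\bb K$ is in the range of $K(\tau)$ and $\bb K=0$ if
$\tau\notin\Omega$. Then, uniformly in $\tau$,
$$
\|\bb K\|_{L^2}+\|(1-\Pi)\bb w\|_{H^1(y\leq2)}\lesssim\|F\|_{L^1}.
$$
\end{lemma}

\begin{proof}
Let $\tau\geq0$. Elimination of the tail leads to the problem \eqref{bc}, with a source on the ring and with
boundary data given by integrals of the source against $e^{-\kappa_\pm y}$. By Proposition \ref{prop-spec},
its determinant vanishes only at $\nu,\mu_1$, and these simple poles are removed by $1-\Pi$. In particular,
there is no singularity at $\tau=1$. Hence $R(\tau):L^1\to H^1(y\leq2)$ is locally bounded in $\tau$. For
$\tau>1$, the first component of $Z(\tau)F$ on the tail is
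\begin{equation}\label{tail}
\int_y^\infty\xi^{-1}\sin\xi(y'-y)\,\tilde F_1(y')\,dy',\qquad\tilde F=(1-\Pi)(1-K(\tau))F .
\end{equation}
In all other cases the free solutions on the tail decay at a rate at least $\min(\sqrt d,1)>3c$. This proves
(a) for bounded $\tau$.

Now let $\Re\tau$ be large and $|\Im\tau|\leq1$, so that $\Im\xi$ is small. The outgoing Green function of
$\xi^2+\Delta$ on even functions has the Wronskian $\xi(i\cos\xi\ell+2\sin\xi\ell)$, whose modulus is
comparable to $|\xi|$. So this Green function is $\cO(1/\xi)$ and its first derivatives are $\cO(1)$, up to
factors $e^{|\Im\xi|y}$. The second component involves the resolvent of $-\Delta$ at a large negative
energy, which obeys better bounds. The potential is supported on the ring and is included by a Neumann
series. For real $\tau$ we get
\begin{equation}\label{lap}
\|R(\tau)F\|_{H^1(y\leq2)}+|\xi\alpha(F)|\lesssim\|F\|_{L^1},
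\end{equation}
and for complex $\tau$ the same bound holds with the weight $e^{cy}$ on the right.

If $F\in\cH_{3c}$, the potential terms are thus bounded in $H^1$. One integration by parts in the Green
formula has no vertex terms, by continuity and the Kirchhoff condition. It shows that $\xi^2\alpha(F)$ is
bounded, and that $\tau R(\tau)F$ is bounded in $L^2$ on the ring. Hence $\tilde F$ is bounded in
$\cH_{3c}$. The same argument for $\tilde F$, with an integration by parts in \eqref{tail}, bounds
$e^{3cy}\tau Z(\tau)F$ in $L^2$. The equation gives the $H^2$ bound, and Cauchy's estimates give the
derivatives in $\tau$.

In (b), we have $(1-\Pi)\bb w=R(\tau)(\bb K+F)$, and this function contains no outgoing wave. If
$\bb K\neq0$, then $\|\bb K\|_{L^2}\lesssim|\xi\alpha(\bb K)|=|\xi\alpha(F)|$. The claim follows from
\eqref{lap} and the bounds for bounded $\tau$.
\end{proof}

The proof below combines a virial estimate from \cite{KMM} with a resolvent estimate, as is done in
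\cite{CM2}. The use of the accumulation \eqref{accum} to control infinitely many frequencies at low
regularity is related to \cite{BG}.

\begin{proof}[Proof of Proposition \ref{prop-rigid}]
{\bf The radiating order.} Starting from $\bb u_1$, define for $j\geq2$
$$
\bb n_j=\text{coefficient of $z^j$ in }N\Big(\sum_{i<j}z^i\bb u_i\Big),\qquad
\bb u_j=\big((j\nu-A)^{-1}\Pi+Z(j\nu)\big)\bb n_j .
$$
By Lemma \ref{lem-indep}, $j\nu$ is neither an eigenvalue nor a threshold. So these functions exist and
decay exponentially. Their parities alternate, because the reflection $\bb h(x)\mapsto-\bb h(-x)$, acting as
$-1$ on the tail, preserves \eqref{heq}.

Suppose that $K(j\nu)\bb n_j=0$ for all $j$. By \eqref{param}, the series $\bb u=\sum z^j\bb u_j$ solves
$\nu D\bb u=A\bb u+N(\bb u)$. The series $\gamma(\bb u)$ is even in $z$ and has no constant term, so it
equals $\nu Df$ for another such series $f$. Then $e^{-f\sigma}((\Phi,\Phi)+\bb u)$ is a formal periodic
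solution, contrary to Proposition \ref{prop-formal}. We can therefore fix $k$ with
\begin{equation}\label{fgr}
K(k\nu)\bb n_k\neq0 .
\end{equation}

{\bf Frequency cutoffs.} By \eqref{accum}, the set
$$
\Sigma=\{0,\pm\nu,\pm\mu_1,\pm\mu_2\}\cup\{\pm\lambda_j:1\leq j\leq\infty\}
$$
is compact in $\RE/\Lambda\mathbb Z$. By Lemma \ref{lem-indep}, $\nu$ is isolated in it, no sum of its
elements equals $\pm1$, and a sum equals $j\nu$, $j\geq1$, only if at least $j$ terms are $\nu$. Take a
smooth, real, even, $\Lambda$-periodic function $\varphi$ that equals $1$ near $\Sigma$ and is supported in
a small neighborhood of $\Sigma$. Let $\varphi_\nu$ be its part supported near $\nu$ modulo $\Lambda$. By
compactness we can arrange, for some $d>0$, that:
\begin{itemize}
\item $\varphi(j\nu)=0$ for $2\leq j\leq k$;
\item every sum of at most $k$ points of ${\rm supp}\,\varphi$ is at distance at least $3d$ from $\pm1$;
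\item every such sum is at distance at least $3d$ from $k\nu$, unless it has $k$ terms and all of them lie
in ${\rm supp}\,\varphi_\nu$.
\end{itemize}
Fix $c\leq1/8$ as in Lemma \ref{lem-res}.

Suppose now that $\bb h$ is a solution as in the statement, and put $\varepsilon(t)=|\zeta(t)|$. The
constants below do not depend on $\varepsilon_0$ or on $\bb h$. We have
$|\dot\zeta+i\nu\zeta|\lesssim\varepsilon^2$, so $1/\varepsilon$ is Lipschitz. Since also
$\varepsilon\leq1$, this gives
\begin{equation}\label{slow}
\varepsilon(t+s)\lesssim\langle s\rangle\varepsilon(t),\qquad
\zeta(t+s)=e^{-i\nu s}\zeta(t)+\cO\big(\langle s\rangle^3\varepsilon(t)^2\big).
\end{equation}
Write $\varphi(\tau)=\sum_q\hat\varphi_qe^{-i\tau t_q}$ with $t_q=2\pi q/\Lambda$, so that
$\varphi(i\partial_t)F(t)=\sum_q\hat\varphi_qF(t+t_q)$. Since $\varphi(A)\Pi=\Pi$, Duhamel's formula gives
\begin{equation}\label{duhamel}
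\Pi\bb h=\varphi(i\partial_t)\Pi\bb h+Z_0N(\bb h),\qquad
Z_0F(t)=i\sum_q\hat\varphi_q\int_0^{t_q}e^{-i(t_q-s)A}\Pi F(t+s)\,ds .
\end{equation}
The operator $Z_0$ has the symbol $(1-\varphi(\tau))(\tau-A)^{-1}\Pi$ and a rapidly decaying kernel.

We multiply $Z(\tau)$ and $K(\tau)$ by a smooth even cutoff that is supported in $\Omega$ and equals $1$ at
distance $2d$ or more from $\pm1$. By Lemma \ref{lem-res}(a) and Plancherel's theorem, the resulting
multipliers act between $L^2$ spaces on unit time intervals, with norms that decay faster than any power of
the distance between the intervals. Recall that $L^2_tH^2_x\cap H^1_tL^2_x\subset L^\infty_tH^1_x$. By
\eqref{slow}, the operators $\varphi(i\partial_t)$, $Z_0$ and $Z(i\partial_t)$ therefore preserve every bound
of the form $\|F(t)\|_{\cH_{3c}}\lesssim\varepsilon(t)^j$.

\medskip
{\bf A localized approximation.} Define
$$
\bb f_1=\varphi(i\partial_t)\Pi\bb h,\qquad\bb f_j=(Z_0+Z(i\partial_t))\bb N_j,\quad2\leq j\leq k,
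$$
where $\bb N_j$ is the coefficient of $z^j$ in $N(\sum_{i<j}z^i\bb f_i)$. By induction, $\bb f_j$ and
$\bb N_j$ are $\cO(\varepsilon^j)$ in $\cH_{3c}$. Their time frequencies are sums of $j$ points of
${\rm supp}\,\varphi$, so the cutoff near $\pm1$ has no effect on them. Put
$$
\bb f=\sum_{j=1}^k\bb f_j,\quad\bb N=\sum_{j=2}^k\bb N_j,\quad\bb K=K(i\partial_t)\bb N,\quad
\bb g=\bb h-\bb f,\quad\bb e=N(\bb h)-\bb N .
$$
By symmetry, $\bb f=(f,\bar f)$ and $\bb g=(g,\bar g)$. We have $N(\bb f)-\bb N=\cO(\varepsilon^{k+1})$ in
$\cH_{3c}$. From \eqref{heq}, \eqref{param} and \eqref{duhamel},
\begin{equation}\label{geq}
\Pi\bb g=Z_0\bb e,\qquad(i\partial_t-A)\bb g=\bb e-\varphi(i\partial_t)\Pi\bb e+(1-\Pi)\bb K .
\end{equation}

For $T\geq1$ and a spatial norm, let $\av{F}^2=T^{-1}\int\langle t/T\rangle^{-2}\|F(t)\|^2dt$. The operators
$Z_0$ and $\varphi(i\partial_t)$ are bounded for these averages, uniformly in $T$. Let $B\geq2/c$ be large
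and $b(y)=\eta(y-1)e^{-y/B}$. Set
$$
\mathcal N=\av{\bb g}_{\cH_{-c}},\quad\mathcal N_0=\av{\bb g}_{H^1(y\leq2)},\quad
\mathcal W=\av{(bg)'}_{L^2},\quad\mathcal K=\av{\bb K}_{L^2},\quad
\rho=\varepsilon_0\mathcal N+\av{\varepsilon^{k+1}} .
$$
Then $\av{\bb e}_{\cH_{-c}}+\av{\Pi\bb g}_{\cH_{1/2}}\lesssim\rho$. Below, ${\rm o}(1)$ refers to
$T\to\infty$, and constants are independent of $B$ unless they are written $C_B$.

\medskip
{\bf Claim 1:} If $B\varepsilon_0$ is small, then
$\mathcal N+\mathcal W\lesssim\mathcal N_0+\mathcal K+\rho+{\rm o}(1)$.

\medskip
{\bf Proof of Claim 1:} For $y\geq1$ we have $\bb K=0$, and \eqref{geq} reads
$$
ig_t+g''-(1+\gamma(\bb h))g+2|g|^2g=\mathcal R .
$$
The remainder $\mathcal R$ consists of $(\gamma(\bb h)-\gamma(\bb f))f$, cross terms of size
$\cO(\varepsilon|f||g|)$, and the first components of $N(\bb f)-\bb N$, $-\varphi(i\partial_t)\Pi\bb e$ and
$-\Pi\bb K$. Hence $\av{e^{2cy}\mathcal R}_{L^2}\lesssim\mathcal K+\rho$. With $a(y)=\int_0^yb^2$, which is
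at most $\min(y,B)$, the virial identity is
$$
\frac d{dt}\Im\int a\,\bar gg'=2\|(bg)'\|_{L^2}^2+\int(bb''-b'^2)|g|^2-\int b^2|g|^4
+\cO\Big(\int|\mathcal R|\,(a|g'|+b^2|g|)\Big).
$$
The coefficient $bb''-b'^2$ is bounded and supported in $[1,2]$. Put $w=bg$ and
$\mathcal I=\int_2^\infty b^2|g|^4=\int_2^\infty e^{2y/B}|w|^4$. Integration by parts gives
$$
\mathcal I\leq2B\int_2^\infty e^{2y/B}|w|^3|w'|\leq2B\|g\|_{L^\infty}\mathcal I^{1/2}\|w'\|_{L^2}.
$$
So $\mathcal I\lesssim(B\varepsilon_0)^2\|w'\|_{L^2}^2$, and this term is absorbed. The virial functional is
bounded in time, so the average of its derivative is ${\rm o}(1)$. Therefore
$$
\mathcal W^2\lesssim\mathcal N_0^2+\mathcal N(\mathcal K+\rho)+{\rm o}(1).
$$
Finally, $|w(y)|\leq\sqrt y\,\|w'\|_{L^2}$ and $1/B\leq c/2$ give
$\mathcal N\lesssim\mathcal N_0+\mathcal W$. The claim follows.

\medskip
{\bf Claim 2:}
$\mathcal N_0+\mathcal K\lesssim B^{-1/2}(\mathcal N+\mathcal W+\mathcal K)+C_B\rho+{\rm o}(1)$.

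\medskip
{\bf Proof of Claim 2:} Put $\eta_B(y)=1-\eta(y/B-1)$, $\tilde{\bb g}=(1-\Pi)\bb g$ and
$\bb w=\eta_B\tilde{\bb g}$. By \eqref{geq},
$$
(i\partial_t-\cL)\bb w=(1-\Pi)\bb K+\eta_B(1-\Pi)\bb e+(1-\eta_B)\Pi\bb K
+\sigma(2\eta_B'\tilde{\bb g}'+\eta_B''\tilde{\bb g}).
$$
We bound the $L^1$ norms of the last three terms by the Hilbert norms $C_B\|\cdot\|_{L^2}$,
$C\|e^{y/4}\cdot\|_{L^2}$ and $B^{1/2}\|\cdot\|_{L^2}$ respectively. The averages of these norms are at most
constant multiples of
$$
C_B\rho,\qquad e^{-B/4}\mathcal K,\qquad B^{-1/2}(\mathcal W+\rho).
$$
For the last bound we used $\|g'\|_{L^2(B,2B)}+B^{-1}\|g\|_{L^2(B,2B)}\lesssim\|(bg)'\|_{L^2}$.

Multiply the equation by $T^{-1/2}\langle t/T\rangle^{-1}$. Commuting this factor with $\partial_t$ and with
$K(i\partial_t)$ produces errors ${\rm o}(1)$. Take the Fourier transform in $t$, apply
Lemma \ref{lem-res}(b) for each $\tau$, and use Plancherel's theorem in each of the Hilbert norms. This
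bounds $\mathcal K+\av{(1-\Pi)\bb w}_{H^1(y\leq2)}$ as required. For $y\leq2$ we have
$$
\bb g=(1-\Pi)\bb w+\Pi(\eta_B-1)\tilde{\bb g}+\Pi\bb g ,
$$
and the last two terms contribute $\cO(e^{-B/4}\mathcal N+\rho)$. This proves the claim.

\medskip
{\bf Claim 3:} $\av{\varepsilon^k}\lesssim\mathcal K+\av{\varepsilon^{k+1}}$.

\medskip
{\bf Proof of Claim 3:} Let $\psi$ be smooth and supported in $|\tau-k\nu|<d$, with $\psi(k\nu)=1$. Each
$\bb N_j$ is a $j$-linear expression in $\bb f_1$ that commutes with time translations. Split $\bb f_1$ into
$\bb f_1^\nu=\varphi_\nu(i\partial_t)\Pi\bb h$ and the rest. By the choice of $\varphi$, the multiplier
$\psi(i\partial_t)$ annihilates every term of $\bb N$ except $\bb N_k^\nu$, the term of degree $k$ built from
$\bb f_1^\nu$ alone.

As in \eqref{duhamel},
$\bb f_1^\nu=\varphi_\nu(A)\Pi\bb h+\cO(\varepsilon^2)=\zeta\bb u_1+\cO(\varepsilon^2)$. By \eqref{slow},
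each of our multipliers acts on $\zeta(t)^j$ times a fixed function as its symbol at $j\nu$, with an error
$\cO(\varepsilon^{j+1})$. Since $\varphi(j\nu)=0$ for $2\leq j\leq k$, induction gives
$$
\bb N_j^\nu=\zeta^j\bb n_j+\cO(\varepsilon^{j+1}),\qquad\bb f_j^\nu=\zeta^j\bb u_j+\cO(\varepsilon^{j+1}).
$$
Hence $\psi(i\partial_t)\bb K=\zeta^kK(k\nu)\bb n_k+\cO(\varepsilon^{k+1})$ in $L^2$, and \eqref{fgr} gives
the claim.

\medskip
Choose first $B$ large and then $\varepsilon_0$ small. Claims 1 and 2 give
$\mathcal K\lesssim\av{\varepsilon^{k+1}}+{\rm o}(1)$. Claim 3 then gives
$$
\av{\varepsilon^k}\leq C\varepsilon_0\av{\varepsilon^k}+{\rm o}(1)\quad\text{as }T\to\infty .
$$
For small $\varepsilon_0$ this contradicts $\inf\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that a solution satisfies \eqref{open} and stays within $\varepsilon_*$ of the orbit for all large
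$t$. We have
$$
S(\Psi)-S(\Phi)=\tfrac12\langle H\bb h,\bb h\rangle+\cO(\|h\|_{H^1}^3),\qquad
2\langle\Re h,\Phi\rangle=\|\Psi\|_{L^2}^2-\|\Phi\|_{L^2}^2-\|h\|_{L^2}^2 .
$$
Let $C_*$ be large and $\varepsilon_*$ small. By \eqref{coercive} and the conservation laws,
$$
e_0+\|\bb h(t)\|_{H^1}^2\leq C_1^2|\zeta(t)|^2
$$
for all large $t$. Here $e_0>0$ depends on the solution, and $C_1$ does not.

Along a sequence $t_j\to\infty$, the translates $\bb h(t+t_j)$ converge weakly in $H^1$ for each $t$, and
locally uniformly in $(t,x)$. The limit solves \eqref{heq} on $\RE$. It satisfies the same inequality,
because $\zeta$ is weakly continuous, and it has $|\zeta|\lesssim\varepsilon_*$. For small $\varepsilon_*$
this contradicts Proposition \ref{prop-rigid}.

It remains to find data satisfying \eqref{open} arbitrarily close to $\Phi$. Take
$\Psi_0=\Phi+s(U_1+W_1)$ with small $s>0$. The action changes by
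$s^2\langle H\bb u_1,\bb u_1\rangle+\cO(s^3)$, which is negative of order $s^2$. The mass changes by
$\cO(s^2)$, because $U_1+W_1$ is even and $\Phi$ is odd. So \eqref{open} holds.
\end{proof}

\begin{remark}
For $n=1$, the results do not cover the bounded interval $-\ell_0^2/L^2\leq\omega<0$. We do not know
whether the exceptional set in Theorem \ref{thm-main} can be taken empty, and the proof gives no estimate of
the escape time. The order in \eqref{fgr} exceeds $1/\nu\sim\sqrt{3/160}\;e^{L\sqrt{|\omega|}/2}$, so the
instability should be very hard to see in simulations.
\end{remark}

\end{document}
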